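\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pb}{\bar p}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Maj}{Maj}
\DeclareMathOperator{\bin}{Bin}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Sharp Bounds for Majority, Halfspaces and AND\\ under $k$-wise Independent Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much the probability of an event can change when independent bits are replaced by $k$-wise independent ones. Benjamini, Gurel-Gurevich and Peled bounded this change for Majority and AND by means of the classical moment problem.

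For the majority of $n$ fair bits we find the exact asymptotics of the largest change as $k\to\infty$, uniformly in $n>k$. It is $(1+o(1))\sqrt{\pi/(4k)}$ when $k=o(n)$. For $k$ proportional to $n$ it is governed by Tur\'an's extremal problem for positive definite functions. We also prove that majority is asymptotically the hardest halfspace to fool: the independence needed to fool all halfspaces with error $\eps$ is $(\pi/4+o(1))\eps^{-2}$.

For bits with marginal $p$, we determine the maximal probability that all bits are $1$ within a factor of $4$, for every $n$, $k$ and $p$. For $p\ge\frac12$, we show that the least $n$ for which this event can have probability $0$ is $(k+O(k^{1/3}))/(2(1-p))$.
\end{abstract}

\section{Introduction}
Suppose that the input of a boolean function $f$ consists of $n$ fair bits whose distribution $\Q$ is only known to be $k$-wise independent. How far can $\Q(f=1)$ be from its value for independent bits? Benjamini, Gurel-Gurevich and Peled \cite{BGP} studied this question for several functions, beginning with majority. For odd $n$ and even $2\le k<n$ they obtained
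\[
\frac{c}{\sqrt{k\log k}}\le\max_{\Q}|\Q(\Maj_n=1)-\half|\le\frac{2\sqrt2}{\sqrt k}.
\]
Derksen, Ivanov, Lee and Viola \cite{DILV}, building on \cite{BHLV}, removed the logarithm. The upper bound $O(1/\sqrt k)$ was extended to all halfspaces in \cite{DGJSV}, up to a logarithmic factor, and in full in \cite{DKN}. These results give the order of magnitude of the error.

We determine its asymptotic value. In section \ref{maj_sec} we prove that as $k\to\infty$, uniformly in $n>k$,
\[
\max_{\Q}|\Q(\Maj_n=1)-\half|=(1+o(1))\frac{\Lambda(h)-1}{\sqrt{2\pi n}},
\qquad h=\frac1\pi\arccos\Big(1-\frac kn\Big),
\]
where $1/\Lambda(h)$ is the Tur\'an constant of the arc $[-h,h]$. For $k=o(n)$ the right side is $(1+o(1))\sqrt{\pi/(4k)}$. In section \ref{half_sec} we show that this last quantity bounds the error for every halfspace, whatever its weights and dimension. The authors of \cite{DILV} also ask for the best error for each threshold on the number of ones. Section \ref{thr_sec} finds it within a constant factor when $k/n$ is bounded away from $1$.

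Next consider AND, for bits with marginal $p$. Let $M(n,k,p)$ be the maximal probability that all bits are $1$. For even $k$, it is shown in \cite{BGP} that
\begin{equation}\label{bgp_and}
M(n,k,p)\le\frac{p^n}{\P(\bin(n,1-p)\le k/2)}.
\end{equation}
Peled, Yadin and Yehudayoff \cite{PYY} proved a lower bound for $k\le c(np(1-p)-1)$. It loses a factor of order at least $k$, and a factor exponential in $k$ at the top of this range. Exact values for $p$ close to $0$ or $1$ appear in \cite{BEKK}. In section \ref{max_sec} we show that \eqref{bgp_and} is asymptotically an equality when $k=o(np(1-p))$, and we give a formula which is correct within a factor of $4$ for all values of the parameters.

Finally, for $p\ge\frac12$ let $n_c(k,p)$ be the least $n$ for which the all ones vector can have probability $0$. In \cite{BGP} it is placed between $\frac{k}{2(1-p)}$ and $\frac{Ck}{1-p}\log\frac1{1-p}$, the latter when $\frac1{1-p}$ is a prime power. Section \ref{min_sec} shows that the lower bound is correct up to a factor $1+O(k^{-2/3})$, uniformly in $p$. The Poisson limit $p\to1$ is a model problem of Selberg in sieve theory, for which Brady \cite{Br} bounded the second order term between constant multiples of $k^{1/3}$ and $k^{1/2}$. Our upper bound has the smaller exponent.

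There are two main tools. It is known that the optimal polynomials in the dual linear program are essentially of the form $q(x)q(x+1)$ \cite{KN,Pr}. In \cite{PYY} they are compared with $q(x)^2$ point by point. We treat their expectation as a quadratic form in $q$, as Brady did in the Poisson setting, and in section \ref{moment_sec} we find an identity which compares it with the form of the classical moment problem. The second tool, in section \ref{char_sec}, gives the sharp range in which $k$-wise independence preserves the characteristic function of a weighted sum.

\section{Basic definitions and properties}
Throughout, $0\le k\le n$, $0<p<1$ and $\pb=1-p$. As in \cite{BGP}, $\A(n,k,p)$ is the set of $k$-wise independent distributions of bits $X_1,\ldots,X_n$ with marginal $p$, and
\[
\eps^f(k,p)=\max_{\Q\in\A(n,k,p)}\Q(f=1)-\min_{\Q\in\A(n,k,p)}\Q(f=1).
\]
The symbols $\P$ and $\E$ refer to independent bits. We write $S=\sum X_i$, $y_i=2X_i-1$, and
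\[
M_t(n,k,p)=\max_{\Q\in\A(n,k,p)}\Q(S=t),\qquad t=0,\ldots,n,
\]
so that $M=M_n$. For functions of $S\sim\bin(n,p)$, we denote the expectation by $\E_n$ and the $L_2$ norm by $\|\cdot\|_n$.

We use the following standard facts. Polynomials of degree at most $k$ in the bits have the same expectation under all $\Q\in\A(n,k,p)$. Conditioning on $j\le k$ bits leaves the others $(k-j)$-wise independent. A distribution on $\{0,\ldots,n\}$ is the law of $S$ under some $\Q\in\A(n,k,p)$ if and only if it has the first $k$ moments of $\bin(n,p)$. The two \emph{XOR distributions}, each uniform on the strings of one parity, belong to $\A(n,n-1,\half)$.

The orthonormal Krawtchouk polynomials are given by
\begin{equation}\label{kraw}
P_{n,j}(S)=\binom nj^{-1/2}\sum_{|T|=j}\ \prod_{i\in T}\frac{X_i-p}{\sqrt{p\pb}}.
\end{equation}
Substitution gives
\begin{equation}\label{values}
P_{n,j}(n)^2=\binom nj\Big(\frac\pb p\Big)^j,\qquad
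\frac{P_{n,j}(n-1)}{P_{n,j}(n)}=1-\frac j{n\pb},\qquad
\frac{P_{n,j}(1)}{P_{n,j}(0)}=1-\frac j{np}.
\end{equation}
Let $\rho_m(t)=(\sum_{j\le m}P_{n,j}(t)^2)^{-1}$. By Cauchy--Schwarz,
\begin{equation}\label{christoffel}
\rho_m(t)=\min\{\|u\|_n^2:\ \deg u\le m,\ u(t)=1\}.
\end{equation}
Hence $M_t(n,2m,p)\le\rho_m(t)$. For $t=n$ this is \eqref{bgp_and}.

\section{General tools}
\subsection{Duality - Polynomials non-negative on the integers}\label{dual_sec}
Linear programming duality gives
\begin{equation}\label{dual}
M_t(n,k,p)=\min\{\E_nP:\ \deg P\le k,\ P\ge0\text{ on }\{0,\ldots,n\},\ P(t)=1\}.
\end{equation}
If $T$ is a finite set of more than $k$ integers, the polynomials of degree at most $k$ which are non-negative on $T$ form a pointed polyhedral cone. Its extreme rays consist of polynomials with $k$ distinct zeros in $T$. We call such polynomials \emph{extreme}. The minimum in \eqref{dual} is attained at an extreme polynomial.

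For $T=\{0,\ldots,n\}$, a maximal run of consecutive zeros of an extreme $P$ has even length unless it contains $0$ or $n$. So for odd $k$, $P$ vanishes at $0$ or at $n$. For $k=2m$ we have either
\begin{equation}\label{types}
P(x)=q(x)q(x+1)\qquad\text{or}\qquad P(x)=x(n-x)q(x-1)q(x),
\end{equation}
with $q$ real of degree $m$ or $m-1$ respectively.

We also need the discrete form of the Chebyshev--Markov--Stieltjes inequality (compare \cite[Ch.~VIII]{KN}).

\begin{lemma}\label{cms}
For $\Q_1,\Q_2\in\A(n,k,p)$ we have $\Q_1(S\ge t)-\Q_2(S>t)\le M_t(n,k,p)$.
\end{lemma}
\begin{proof}
Let $Z$ be the zero set of an extreme minimizer $P$ in \eqref{dual}, and let $\Q^*$ attain $M_t$. Then $S\in Z\cup\{t\}$ under $\Q^*$. Let $R$, of degree at most $k$, interpolate the step function $1_{x\ge t}$ on $Z\cup\{t\}$. At any other $x\in\{0,\ldots,n\}$,
\[
1_{x\ge t}-R(x)=c\,(x-t)\prod_{z\in Z}(x-z),
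\]
where $c$ is the coefficient of degree $k+1$ in the interpolant on $Z\cup\{t,x\}$.

Let $r=|Z\cap(t,n]|$. Since $P(x)$ and $P(t)$ are positive, the product over $Z$ has sign $(-1)^r$. If $c\ne0$, Rolle's theorem locates all $k$ zeros of the derivative of this interpolant, and $r+1_{x>t}$ of them lie to the right of the jump. Thus $c$ has sign $(-1)^{r+1_{x>t}}$, and $R(x)\ge1_{x\ge t}$ in all cases.

It follows that $\Q_1(S\ge t)\le\E_nR=\Q^*(S\ge t)$. By reflection, $\Q_2(S\le t)\le\Q^*(S\le t)$. Add the two inequalities.
\end{proof}

\subsection{Bounds from the discrete moment problem}\label{moment_sec}
Write $N=n+1$ and $q_+(x)=q(x+1)$. Let $q=\sum_{j\le m}c_jP_{N,j}$, and regard $q(S)$ as a function of $N$ bits. The sets in \eqref{kraw} which contain the last bit form a fraction $j/N$ of all sets of size $j$. Therefore
\[
\|q_+-q\|_n^2=\frac1{Np\pb}\sum_j jc_j^2,\qquad
\sum_jc_j^2=\pb\|q\|_n^2+p\|q_+\|_n^2.
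\]
Since $2qq_+=q^2+q_+^2-(q_+-q)^2$, we get the identity
\begin{equation}\label{identity}
2\E_n[qq_+]=\Big(1-\frac m{Np}\Big)\|q\|_n^2+\Big(1-\frac m{N\pb}\Big)\|q_+\|_n^2
+\frac1{Np\pb}\sum_{j\le m}(m-j)c_j^2.
\end{equation}

\begin{theorem}\label{atoms}
Let $2m\le n$ and $m\le(n+1)\min(p,\pb)$, and put
\[
\kappa=\sqrt{\Big(1-\frac m{(n+1)p}\Big)\Big(1-\frac m{(n+1)\pb}\Big)}.
\]
Every $P$ as in \eqref{types} is a product $uv$ of real polynomials of degree $m$ with $\E_nP\ge\kappa\|u\|_n\|v\|_n$. Consequently, for all $t\in\{0,\ldots,n\}$,
\[
\kappa\rho_m(t)\le M_t(n,2m,p)\le\rho_m(t).
\]
\end{theorem}
\begin{proof}
For the first form take $u=q$, $v=q_+$, and apply the arithmetic-geometric mean inequality to \eqref{identity}.

For the second take $u=xq(x-1)$ and $v=(n-x)q(x)$. We use the rules $\E_n[Sg(S)]=np\,\E_{n-1}g_+$ and $\E_n[(n-S)g(S)]=n\pb\,\E_{n-1}g$. Together with \eqref{identity} for $n-2$ and $m-1$, they give
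\begin{align*}
2\E_nP&=2n(n-1)p\pb\,\E_{n-2}[qq_+]\\
&\ge n\,\E_{n-1}\big[\big(p(n-1-S)+\pb S-m+1\big)q^2\big]\\
&=n\,\E_{n-1}\Big[\Big(\big(p-\tfrac mN\big)(n-S)+\big(\pb-\tfrac mN\big)(S+1)\Big)q^2\Big]\\
&=\frac{p-m/N}{\pb}\|v\|_n^2+\frac{\pb-m/N}{p}\|u\|_n^2\ \ge\ 2\kappa\|u\|_n\|v\|_n.
\end{align*}
If $P(t)=1$ then $\|u\|_n\|v\|_n\ge\rho_m(t)$ by \eqref{christoffel}. Now use \eqref{dual}.
\end{proof}

\subsection{Characteristic functions}\label{char_sec}
In this section $p=\frac12$. Level $j$ is the span of the products of $j$ distinct $y_i$.

\begin{lemma}\label{char}
Let $Y=\sum a_iy_i$ and $d\ge0$. Suppose that $\sum_i\sin^2(sa_i)\le m-1-d$ for all $0\le s\le\frac12$. Then every $\Q\in\A(n,2m,\half)$ satisfies
\[
|\E_\Q e^{iY}-\E e^{iY}|\le2\|a\|_2\sqrt m\,e^{-d^2/(4m)}.
\]
\end{lemma}
\begin{proof}
Let $f_s=e^{isY}=\prod_i(\cos sa_i+iy_i\sin sa_i)$. Its level $j$ part $f_s^j$ has squared norm $\P(D_s=j)$, where $D_s$ is a sum of independent Bernoulli variables with means $\sin^2sa_i$. Put $g_s=\sum_{j<m}f_s^j$.

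Multiplication by $Y$ is the sum of an operator $Y^+$ which raises the level by one and its adjoint $Y^-$. In coordinates, $(Y^+c)_T=\sum_{i\in T}a_ic_{T\setminus\{i\}}$. By Cauchy--Schwarz, both have norm at most $\sqrt m\|a\|_2$ between levels $m-1$ and $m$. From $\partial_sf_s=iYf_s$ we obtain
\[
r_s:=\partial_sg_s-iYg_s=i(Y^-f_s^m-Y^+f_s^{m-1}).
\]
By Chernoff's bound,
\[
\E|r_s|^2\le m\|a\|_2^2\,\P(D_s\ge m-1)\le m\|a\|_2^2e^{-d^2/(2m)}.
\]
The same bound holds under $\Q$, since $r_s$ has degree at most $m$.

Now $\partial_s(e^{-isY}g_s)=e^{-isY}r_s$ and $g_0=1$. So $f=f_{1/2}$ and $g=g_{1/2}$ satisfy $|f-g|\le\int_0^{1/2}|r_s|\,ds$ pointwise. Also $|f|=1$ and $\E_\Q|g|^2=\E|g|^2\le1$. Hence
\[
|\E_\Q(f^2-g^2)|\le2\|f-g\|_{L_2(\Q)}\le\|a\|_2\sqrt m\,e^{-d^2/(4m)}.
\]
This holds for $\P$ as well. Finally, $f^2=e^{iY}$ and $\E_\Q g^2=\E g^2$.
\end{proof}

For equal weights, the next lemma deals with the complementary range of frequencies.

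\begin{lemma}\label{rotate}
Let $u,v$ be real functions of $n$ bits, of degree at most $m$. If $|\cos\pi\xi|\le1-2m/n-\delta$ with $\delta>0$, then
$|\E[uv\,e^{2\pi i\xi S}]|\le e^{-cn}\|u\|_2\|v\|_2$, where $c=c(\delta)>0$.
\end{lemma}
\begin{proof}
Let $A$ be the adjacency operator of the cube, which has eigenvalue $n-2j$ on level $j$. Let $U$ be multiplication by $e^{2\pi i\xi(S-n/2)}$. For $s>0$, the quantity to be bounded is at most
\[
e^{-s(n-2m)}\|u\|_2\|v\|_2\,\|e^{sA/2}Ue^{sA/2}\|.
\]
The last operator is the $n$-th tensor power of
\[
\cos\pi\xi\begin{pmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{pmatrix}
+i\sin\pi\xi\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
This matrix has determinant $1$ and squared Frobenius norm $2+4\cos^2\pi\xi\,\sinh^2s$. Its singular values are therefore $e^{\pm\tau}$, where $0\le\tau\le\sinh\tau=|\cos\pi\xi|\sinh s$. Take $s$ small in terms of $\delta$.
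\end{proof}

\section{Boolean functions}
In sections \ref{maj_sec}--\ref{thr_sec} the bits are fair.

\subsection{Majority}\label{maj_sec}
For $0<h\le\frac12$ let $\F_h$ be the set of summable $F:\Z\to[0,\infty)$ with $F(0)=1$ such that $\hat F(\xi)=\sum_xF(x)e^{2\pi i\xi x}$ vanishes for $h\le|\xi|\le\frac12$. Define
\[
\Lambda(h)=\inf_{F\in\F_h}\sum_xF(x).
\]
Finding $1/\Lambda(h)$ is Tur\'an's problem on the circle. Stechkin \cite{St} showed that $\Lambda(1/r)=r$ for integers $r\ge2$; for the general solution see Ivanov \cite{Iv}. We need only the following, which is proved in the appendix.

\begin{lemma}\label{turan}
The function $\Lambda$ is continuous, and $\lfloor1/h\rfloor\le\Lambda(h)\le1/h$. Moreover, let $h<\frac12$ and let $F_j\ge0$ be summable, with $F_j(0)=1$ and $\hat F_j(\xi)\to0$ for each $h<|\xi|\le\frac12$. Then $\liminf_j\sum_xF_j(x)\ge\Lambda(h)$.
\end{lemma}

\begin{theorem}\label{maj}
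Let $h=\frac1\pi\arccos(1-\frac kn)$. As $k\to\infty$, uniformly in odd $n>k$,
\[
\eps^{\Maj_n}(k,\half)=2\max_{\Q\in\A(n,k,\frac12)}|\Q(\Maj_n=1)-\half|
=(1+o(1))\sqrt{\frac2{\pi n}}\,\big(\Lambda(h)-1\big).
\]
In particular $\eps^{\Maj_n}(k,\half)\sim\sqrt{\pi/k}$ when $k=o(n)$.
\end{theorem}
For example, $k\sim n/2$ gives $\Lambda(h)\to3$, while $k\sim n$ gives $\Lambda(h)\to2$. So halving the independence from $n-1$ asymptotically doubles the largest bias.

\begin{proof}
The first equality follows by complementing all bits. By monotonicity in $k$ and lemma \ref{turan}, we may assume $k=2m$. Put
\[
N=n+1,\qquad t=N/2,\qquad M^*=M_t(N,2m,\half),\qquad w(x)=2^{-N}\binom Nx.
\]

\emph{Reduction to the central atom.} Let $\Q'$ attain $M^*$. By averaging, we may take it exchangeable and invariant under complementing all bits. It is then $(2m+1)$-wise independent. Let $\Q\in\A(n,2m,\half)$ be the law of its first $n$ bits given that the last is $0$. Then $\Q(S=x)=2(1-x/N)\Q'(S=x)$, so
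\[
\Q(S=t)=M^*,\qquad \Q(S>t)-\Q(S<t)=-\E_{\Q'}|2S-N|/N.
\]
Conversely, take any member of $\A(n,2m,\half)$, append a $0$, and complement all bits with probability $\frac12$. The result is in $\A(N,2m,\half)$ and gives $S=t$ the same probability. Thus $M_t(n,2m,\half)=M^*$. Lemma \ref{cms} with $\Q_2=\Q$ now shows that $\Q$ maximizes the probability of $S\ge t$. Hence
\[
\eps^{\Maj_n}(2m,\half)=M^*-\E_{\Q'}|2S-N|/N.
\]
As $m\to\infty$, the moments of $(2S-N)/\sqrt N$ under $\Q'$ tend to those of a standard normal variable. So the subtracted term is asymptotic to $\sqrt{2/(\pi N)}$, as is $w(t)$. Since $\Lambda\ge2$, it remains to prove that
\begin{equation}\label{central}
M^*/w(t)\sim\Lambda(h).
\end{equation}
Passing to subsequences, we may assume $h\to h_0\in[0,\half]$.

\emph{The ends of the range.} We apply theorem \ref{atoms} on $N$ bits, where $\kappa=1-2m/(N+1)\to\cos\pi h_0$. At $S=t$ we have $\prod_i(1+zy_i)=(1-z^2)^t$. So the Krawtchouk polynomials of odd degree vanish at $t$, and $P_{N,2j}(t)^2=\binom tj^2/\binom N{2j}$. By Stirling's formula,
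\[
\frac{w(t)}{\rho_m(t)}=4^{-t}\sum_{j\le m/2}\binom{2j}j\binom{2t-2j}{t-j}
\sim\frac2\pi\arcsin\sqrt{\frac mN}\sim h.
\]
This proves \eqref{central} if $h_0=0$. If $h_0=\frac12$ it gives $M^*\le(2+o(1))w(t)$, and an XOR distribution gives $M^*\ge2w(t)$.

\emph{The upper bound for $0<h_0<\frac12$.} Fix $h'<h_0$ and $F\in\F_{h'}$. We have $m/N\to\sin^2(\pi h_0/2)$. Lemma \ref{char} with all $a_i=\pi\xi$ therefore shows that the expectations of $e^{2\pi i\xi(S-t)}$ under $\Q'$ and $\P$ differ by $O(e^{-cN})$, uniformly for $|\xi|\le h'$. By Fourier inversion,
\[
M^*\le\E_{\Q'}F(S-t)\le\big(w(t)+O(e^{-cN})\big)\sum_xF(x).
\]
By the continuity of $\Lambda$, $\limsup M^*/w(t)\le\Lambda(h_0)$.

\emph{The lower bound for $0<h_0<\frac12$.} Let $P=uv$ be an extreme minimizer for $M^*$, factored as in theorem \ref{atoms}. Put $F_N(x)=P(t+x)w(t+x)/w(t)$. Then $F_N\ge0$, $F_N(0)=1$, and $\sum F_N=M^*/w(t)$, which is bounded. For fixed $h_0<|\xi|\le\frac12$, lemma \ref{rotate} gives
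\[
|\hat F_N(\xi)|\le e^{-cN}\frac{\|u\|_N\|v\|_N}{w(t)}\le e^{-cN}\frac{M^*}{\kappa\,w(t)}\to0.
\]
By lemma \ref{turan}, $\liminf M^*/w(t)\ge\Lambda(h_0)$.
\end{proof}

\subsection{Halfspaces}\label{half_sec}
A \emph{halfspace} is the indicator of an event $Y\ge t$, where $Y=\sum a_iy_i$ and $a_i,t$ are real.

\begin{theorem}\label{halfspace}
As $k\to\infty$, uniformly over $n$, halfspaces $f$ and $\Q\in\A(n,k,\half)$,
\begin{align}
\eps^f(k,\half)&\le\sqrt{\frac\pi k}+O\Big(\frac{\sqrt{\log k}}k\Big),\label{spread}\\
|\Q(f=1)-\P(f=1)|&\le(1+o(1))\sqrt{\frac\pi{4k}}.\label{oneside}
\end{align}
\end{theorem}
By theorem \ref{maj}, both leading constants are best possible.

We use Beurling's approximation of the sign function. Let
\[
K(x)=\Big(\frac{\sin(x/2)}{x/2}\Big)^2=\int_{-1}^1(1-|\theta|)e^{i\theta x}\,d\theta,\qquad
H(x)=\int_{-1}^1J(\theta)\frac{\sin\theta x}{\pi\theta}\,d\theta,
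\]
where $J(\theta)=\pi\theta(1-|\theta|)\cot\pi\theta+|\theta|\in[0,1]$. Then $|\sgn x-H(x)|\le K(x)$ for all real $x$ \cite[Lemma 5 and Theorem 6]{Va}. Writing $\chi=1_{[0,\infty)}$ and $B^\pm=\frac12(1+H\pm K)$, we have $B^-\le\chi\le B^+$. For a vector of weights put
\[
\beta(a)=\sum_i\min(a_i^2/2,1).
\]

\begin{lemma}\label{anti}
For every $t$, $\E K(Y-t)\le\sqrt{\pi/\beta(a)}$. If $r$ of the $|a_i|$ exceed $30$, then also $\E K(Y-t)\le\frac12\sqrt{\pi/r}$.
\end{lemma}
\begin{proof}
We may assume all $a_i>0$. We have $\E K(Y-t)\le\int_{-1}^1(1-|\theta|)\prod_i|\cos a_i\theta|\,d\theta$. Following Esseen \cite{Es} and Ball \cite{Ba}, apply H\"older's inequality, with exponents $r_i=\beta(a)/\min(a_i^2/2,1)$. It suffices to bound each $\int_{-1}^1(1-|\theta|)|\cos a_i\theta|^{r_i}d\theta$ by $\sqrt{\pi/\beta(a)}$.

If $a_i\le\sqrt2$, this follows from $\cos x\le e^{-x^2/2}$ for $|x|\le\pi/2$. If $a_i>\sqrt2$, we use the identity $\sum_{j\in\Z}(1-|x+j\pi|/(l\pi))_+=l$, valid for positive integers $l$. With $l=\lceil a_i/\pi\rceil$ it bounds the integral by
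\[
\frac{\lceil a_i/\pi\rceil}{a_i}\int_{-\pi/2}^{\pi/2}\cos^{r_i}x\,dx
\le\frac{\lceil a_i/\pi\rceil}{a_i}\sqrt{\frac{2\pi}{r_i}},
\]
and $\lceil a_i/\pi\rceil/a_i\le1/\sqrt2$. For the second claim keep only the $r$ large weights, take all exponents equal to $r$, and note that $\frac1\pi+\frac1{30}<\frac1{2\sqrt2}$.
\end{proof}

The factor $\frac12$ between \eqref{spread} and \eqref{oneside} requires the next proposition. It is delicate when the weights are close to a lattice, and we prove it in the appendix.

\begin{proposition}\label{local}
Fix $\delta>0$. Let all $|a_i|\le\sqrt2$, let $\sigma=\|a\|_2$, and let $\Q\in\A(n,k,\half)$ with $k\ge(1+\delta)\sigma^2/2$. Then as $\sigma\to\infty$, uniformly in the other parameters,
\[
\Q(Y\ge t)-\P(Y\ge t)\le\half\E K(Y-t)+o(1/\sigma).
\]
\end{proposition}

\begin{proof}[Proof of theorem \ref{halfspace}]
We may assume that more than $k$ weights are non-zero. Scaling $a$ and $t$ then gives $\beta(a)$ any prescribed value in $(0,k]$. As in \cite{DGJSV}, we condition on the bits with large weights. Let $I=\{i:|a_i|>\sqrt2\}$ and $\sigma^2=\sum_{i\notin I}a_i^2=2(\beta(a)-|I|)$. The bits in $I$ are independent under $\Q$, and given them the rest are $(k-|I|)$-wise independent.

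Suppose $\beta(a)\le k-10\sqrt{k\log k}$. For $|\theta|\le1$, apply lemma \ref{char} to the weights $(\theta a_i)_{i\notin I}$, with $m=\lfloor(k-|I|)/2\rfloor$ and $d=m-1-\sigma^2/4\ge4\sqrt{k\log k}$. We get $|\E_\Q e^{i\theta Y}-\E e^{i\theta Y}|\le2|\theta|k^{-7}$. So $\E_\Q B^\pm(Y-t)=\E B^\pm(Y-t)+O(k^{-7})$, and
\begin{equation}\label{fejer}
\eps^f(k,\half)\le\E K(Y-t)+O(k^{-7}).
\end{equation}
Taking $\beta(a)=k-10\sqrt{k\log k}$ and using lemma \ref{anti} proves \eqref{spread}.

For \eqref{oneside}, fix a small $\delta>0$ and scale so that $\beta(a)=(1-\delta)k$. Suppose first that $\sigma^2\ge\delta k/900$. Since $k-|I|=\sigma^2/2+\delta k\ge(1+\delta)\sigma^2/2$, proposition \ref{local} applies given the bits in $I$. Averaging over these bits and using lemma \ref{anti},
\[
\Q(f=1)-\P(f=1)\le\half\sqrt{\pi/((1-\delta)k)}+o(k^{-1/2}).
\]
Otherwise, multiply $a$ and $t$ by $30$. Then $\beta(30a)\le|I|+450\sigma^2\le(1-\delta/2)k$, and at least $(1-2\delta)k$ of the new weights exceed $30$ in absolute value. By \eqref{fejer} and the second part of lemma \ref{anti},
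\[
\eps^f(k,\half)\le\half\sqrt{\pi/((1-2\delta)k)}+O(k^{-7}).
\]
Since $\delta$ is arbitrary and $1-f$ is also a halfspace, \eqref{oneside} follows.
\end{proof}

\subsection{Threshold functions}\label{thr_sec}
\begin{theorem}
Let $k<n$ be even, let $n/2<t\le n$ be an integer, and let $f$ be the indicator of $S\ge t$. Then
\[
\frac tn\Big(1-\frac k{n+1}\Big)\rho_{k/2}(t)\le\eps^f(k,\half)\le\rho_{k/2}(t).
\]
\end{theorem}
Lower thresholds are covered by the symmetry $t\mapsto n+1-t$.
\begin{proof}
The upper bound is that of \cite{BGP}, and follows from lemma \ref{cms}.

For the lower bound, maximize $\Q(S=t)$ subject to the additional constraint $\Q(S=t-1)=0$. An XOR distribution is feasible. So the maximum equals $\E_nP$ for some $P$ with $P(t)=1$ which is extreme for $T=\{0,\ldots,n\}\setminus\{t-1\}$. All zeros of $P$ lie in $T\setminus\{t\}$, so $P(t-1)>0$. Thus $P$ is admissible in \eqref{dual}, and the maximum is still $M_t(n,k,\half)$.

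Take a maximizer and flip a uniformly chosen bit. This preserves $k$-wise independence and lowers the probability of $S\ge t$ by exactly $\frac tnM_t(n,k,\half)$. Apply theorem \ref{atoms}.
\end{proof}

\subsection{Maximal probability that all bits are 1}\label{max_sec}
Theorem \ref{atoms} with $t=n$ shows that \eqref{bgp_and} is sharp up to a factor $1-O(k/(np\pb))$ when $k/(np\pb)$ is small. For large $k$ it can be far from sharp, as the case $k=n$, $p<\frac12$ shows. It is enough to condition on some of the bits before applying it.

\begin{theorem}\label{and}
For all $0\le k\le n$ and $0<p<1$,
\[
\tfrac14U\le M(n,k,p)\le U,\qquad\text{where}\quad
U=\min_{0\le j\le k/2}\frac{p^n}{\P(\bin(n-k+2j,1-p)\le j)}.
\]
\end{theorem}

We first find a range in which conditioning loses nothing. The case of odd $k$ is known (see \cite{PYY}).

\begin{lemma}\label{shorten}
For $k\ge1$ we have $M(n,k,p)\le pM(n-1,k-1,p)$, with equality if $k$ is odd or if $k\ge2(n-1)p$.
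\end{lemma}
\begin{proof}
The inequality follows by conditioning on $X_1=1$. For odd $k$, an extreme minimizer in \eqref{dual} vanishes at $0$. Writing it as $P(x)=\frac xnR(x-1)$ gives $\E_nP=p\,\E_{n-1}R\ge pM(n-1,k-1,p)$.

Let $k\ge2(n-1)p$ be even, and let $\nu$ be the law of $S$ under a distribution attaining $M(n-1,k-1,p)$. Define a signed measure of total mass $1$ on $\{0,\ldots,n\}$ by $\mu(x)=np\,\nu(x-1)/x$ for $x\ge1$. It has the first $k$ moments of $\bin(n,p)$, and $\mu(n)=p\,\nu(n-1)$. We need only show that $\mu(0)\ge0$.

Let $j=\lceil(n-1)p\rceil\le k/2$ and $g=P_{n-1,j}$. By \eqref{values}, $g$ has a zero $\zeta\in(0,1]$. The polynomial $R(x)=(n-x)g(x)^2/(\zeta-x)$ has degree $2j\le k$, is positive at $0$, and is non-positive on $[1,n]$. By orthogonality,
\[
\sum_x\mu(x)R(x)=\E_nR=n\pb\,\E_{n-1}\Big[g\cdot\frac g{\zeta-S}\Big]=0.
\]
Hence $\mu(0)\ge0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{and}]
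For the upper bound apply lemma \ref{shorten} $k-2j$ times, and then \eqref{bgp_and}.

For the lower bound apply the equality in lemma \ref{shorten} as long as possible. This leaves $n-k$ unchanged, so it suffices to prove
\[
M(n,2m,p)\ge\frac{p^n}{4F},\qquad F:=\P(\bin(n,\pb)\le m),
\]
when $m=0$ or $m<(n-1)p$. The case $m=0$ is trivial. Since $M\ge p^n$, we may also assume $F<\frac14$. Put
\[
N=n+1,\quad Z\sim\bin(N,\pb),\quad\mu=N\pb,\quad d=\mu-m,\quad G=\E(m-Z)_+.
\]

We claim that $d\ge\frac14$ and $G\le6dF$. Let $\Phi$ be the distribution function of $Z$, so that $\Phi(m)\le F<\frac14$. A binomial variable is at most the ceiling of its mean with probability at least $\frac12$ \cite{KB}. In particular $d>0$. We can couple $Z$ with a $\bin(N,m/N)$ variable so that they differ with probability at most $d$. Hence $\Phi(m)\ge\frac12-d$, and $d\ge\frac14$.

Next, $\Phi$ is log-concave on the integers, because the binomial probabilities are. So $r=\Phi(m-1)/\Phi(m)$ satisfies $\Phi(m-i)\le r^i\Phi(m)$ and $r^{\lceil d\rceil}\le\Phi(m)/\Phi(\lceil\mu\rceil)\le\frac12$. Therefore
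\[
G=\sum_{i\ge1}\Phi(m-i)\le\frac{F}{2^{1/\lceil d\rceil}-1}\le\frac{\lceil d\rceil F}{\ln2}\le6dF,
\]
as claimed.

An extreme minimizer in \eqref{dual} does not vanish at $n$, so it is $P=qq_+$ with $q=\sum_{j\le m}c_jP_{N,j}$. Define $A,B\ge0$ by
\[
A^2=\frac d\mu\|q_+\|_n^2,\qquad B^2=\frac1{\mu p}\sum_{j\le m}(m-j)c_j^2.
\]
Since $m\le Np$, identity \eqref{identity} gives $A^2+B^2\le2\E_nP$. By \eqref{christoffel} applied to $q_+$, we have $q(N)^2\le p^{-n}F\mu A^2/d$. By \eqref{values},
\[
q(n)=\frac d\mu q(N)+\frac1\mu\sum_{j\le m}(m-j)c_jP_{N,j}(N).
\]
As $\sum_{j\le m}(m-j)P_{N,j}(N)^2=p^{-N}G$, Cauchy--Schwarz bounds the absolute value of the last sum by $B\sqrt{\mu Gp^{-n}}$. Altogether,
\[
p^n=p^nq(n)q(N)\le FA^2+AB\sqrt{FG/d}\le F(A^2+\sqrt6AB)\le2F(A^2+B^2)\le4F\,\E_nP.\qedhere
\]
\end{proof}

\subsection{Minimal probability that all bits are 1}\label{min_sec}
\begin{theorem}\label{nc}
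For all $k\ge1$ and $\frac12\le p<1$,
\[
\frac k{2(1-p)}\le n_c(k,p)\le\Big\lceil\frac{k+5k^{1/3}}{2(1-p)}\Big\rceil.
\]
\end{theorem}
\begin{proof}
Let $Z=n-S$ be the number of zeros. The lower bound is from \cite{BGP}, and we include a short proof. Suppose that $Z\ge1$ under $\Q\in\A(n,k,p)$ and that $k>2n\pb$. Let $g$ be the Krawtchouk polynomial for $\bin(n,\pb)$ of degree $\lfloor n\pb\rfloor+1$. By \eqref{values}, $g=(x-\zeta)g_1$ with $0<\zeta<1$. As $\deg(gg_1)\le k$, orthogonality gives $\E_\Q[(Z-\zeta)g_1(Z)^2]=0$. This is impossible, since $Z-\zeta>0$ and $\E_\Q g_1(Z)^2=\E g_1(Z)^2>0$.

We turn to the upper bound. For $p=\frac12$ an XOR distribution on $k+1$ bits suffices. So let $b=p-\pb>0$, and suppose $2n\pb\ge k+5k^{1/3}$. Put $g(z)=(p+\pb z)^{n-k}$. We claim that there is a probability measure $\nu$ on the unit circle with
\[
\int z^jg(z)\,d\nu(z)=0,\qquad0\le j\le k.
\]
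Given $\nu$, let $\Q$ have density $1-\operatorname{Re}\int z^Zd\nu(z)$ with respect to $\P$. This density is non-negative and vanishes at the all ones vector. Given the values of any $k$ bits, of which $j$ are zero, the $\P$-expectation of $z^Z$ is $z^jg(z)$. Hence $\Q\in\A(n,k,p)$, as required.

Suppose there is no such $\nu$. Separating $0$ from the convex hull of the vectors $(z^jg(z))_{j=0}^k$, $|z|=1$, gives a complex polynomial $R$ of degree at most $k$ with $\operatorname{Re}(gR)>0$ on the circle. The same holds on the closed disc, so every zero $\omega$ of $R$ has $|\omega|>1$. Then $\operatorname{Re}\frac z{z-\omega}\le\frac12$ for $|z|=1$, and so $\frac d{d\phi}\arg R(e^{i\phi})\le\frac k2$.

Let $u=k^{-1/3}$ and $\theta=bu$, and let $\phi$ run from $\pi-\theta$ to $\pi+\theta$. Then $\arg R$ increases by at most $k\theta$, while $\arg(p+\pb e^{i\phi})$ decreases by $2\alpha$, where
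\[
\alpha\ge\sin\alpha=\frac{\pb\sin\theta}{\sqrt{b^2+4p\pb\sin^2(\theta/2)}}
\ge\pb u\,\frac{1-u^2/6}{1+u^2/8}\ge\pb u(1-0.3u^2).
\]
Since $2\pb(n-k)\ge kb+5/u$ and $k\theta u^2\le1$, the argument of $g$ decreases by at least
\[
(k\theta+5)(1-0.3u^2)\ge k\theta+3.2.
\]
So $\arg(gR)$ decreases by more than $\pi$, contradicting $\operatorname{Re}(gR)>0$.
\end{proof}

\section{Open questions}
\begin{enumerate}
\item How does the ratio $M(n,k,p)/U$ in theorem \ref{and} behave as $n\to\infty$ with $p$ and $k/n$ fixed?
\item What replaces theorems \ref{maj} and \ref{halfspace} for biased bits?
\item For fixed $p>\frac12$, does $k^{-1/3}\big(2(1-p)n_c(k,p)-k\big)$ converge?
\end{enumerate}

\section{Appendix}
\subsection{Tur\'an's problem}
\begin{proof}[Proof of lemma \ref{turan}]
The function $x\mapsto K(2\pi hx)$ belongs to $\F_h$ and has sum $1/h$. For $r=\lfloor1/h\rfloor$ and $F\in\F_h$,
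\[
\hat F(0)=\sum_{j=0}^{r-1}\hat F(j/r)=r\sum_{x\in r\Z}F(x)\ge r.
\]
This gives the two bounds, and continuity at $\frac12$. From now on $h<\frac12$.

For the last assertion, pass to a subsequence along which $\sum F_j$ tends to its lower limit, which we may assume finite, and $F_j\to F$ pointwise. The $\hat F_j$ are uniformly bounded and their Fourier coefficients converge, so $\hat F_j\to\hat F$ weakly in $L_2$. Since $\hat F$ is continuous, $F\in\F_h$, and Fatou's lemma proves the assertion. As $\Lambda$ is non-increasing, this also proves continuity from the right.

For continuity from the left, let $F\in\F_h$. Take a real Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-h,h]$ and is supported in $(-\half,\half)$. For $\frac12\le\lambda\le1$ and $x\in\Z$ put $G_\lambda(x)=\sum_yF(y)\varphi(\lambda x-y)$. By Poisson summation, $G_1=F$ and $\hat G_\lambda$ vanishes for $\lambda h\le|\xi|\le\frac12$. By dominated convergence, $G_\lambda\to F$ in $\ell_1$ as $\lambda\to1$.

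Fix $F_0\in\F_{h/2}$. The function $G_\lambda+|F-G_\lambda|*F_0$ is at least $F$, is a multiple of a member of $\F_{\lambda h}$, and tends to $F$ in $\ell_1$. Hence $\limsup_{\lambda\uparrow1}\Lambda(\lambda h)\le\sum F$.
\end{proof}

\subsection{Halfspaces}
We prove proposition \ref{local}. It suffices to treat a sequence of instances with $\sigma\to\infty$, and we may pass to subsequences. We discard zero weights. Lowering $t$ slightly, and then shrinking the weights by much smaller amounts, does not change the event $Y\ge t$. So we may also assume that all ratios $a_i/a_j$, $i\ne j$, are irrational.

Let $\varphi_\sigma$ be the $N(0,\sigma^2)$ density, and let $\psi(\theta)$ be the Euclidean distance from $\theta a$ to $\pi\Z^n$. Then $|\E e^{i\theta Y}|\le e^{-\psi(\theta)^2/2}$, and $\psi(\theta)\ge c\sigma|\theta|$ for $|\theta|\le2$. Also $\E e^{isY/\sigma}\to e^{-s^2/2}$ for each $s$. By Fourier inversion and dominated convergence,
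\begin{equation}\label{llt}
\E g(Y-t)=\varphi_\sigma(t)\int g+o(1/\sigma)
\end{equation}
for any fixed integrable $g(x)=\int_{-R}^R\tilde g(\theta)e^{i\theta x}d\theta$, provided $\psi\ge\sigma^{c}$ on $[1,R]$ for some $c>0$. In particular $\frac12\E K(Y-t)=\pi\varphi_\sigma(t)+o(1/\sigma)$. We must therefore show that
\begin{equation}\label{goal}
\Q(Y\ge t)-\P(Y\ge t)\le\pi\varphi_\sigma(t)+o(1/\sigma).
\end{equation}

Pass to a subsequence along which $\log(1+\min_{[1,R]}\psi)/\log\sigma$ converges for every rational $R\ge1$. Let $\theta_0\in[2,\infty]$ be the infimum of those $R$ for which the limit is $0$.

\subsubsection*{The case $\theta_0=\infty$}
By lemma \ref{char}, $\E_\Q B^+(Y-t)=\E B^+(Y-t)+O(e^{-c\sigma^2})$. Up to this error, the left side of \eqref{goal} is at most $\E g(Y-t)$, where $g(x)=B^+(x)-B^-(Rx)$ and $R\ge1$ is fixed. Since $H-\sgn$ is odd and $\int K=2\pi$, we have $\int g=\pi+\pi/R$. Apply \eqref{llt} and let $R\to\infty$.

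\subsubsection*{The case $\theta_0<\infty$}
Here we split $Y$ into a lattice part and a small remainder, and show that they are nearly independent.

By the definition of $\theta_0$, there is a fixed $0<\gamma\le\frac1{10}$ with $\psi\ge\sigma^\gamma$ on $[1,\frac23\theta_0]$. There are also $\theta_1\to\theta_0$ with $\psi(\theta_1)\le\sigma^{o(1)}$. Let $\pi z$ be a point of $\pi\Z^n$ nearest to $\theta_1a$. The entries of $z$ are bounded, $\|z\|_2$ has order $\sigma$, and $\|a-\pi z/\theta_1\|_2\le\sigma^{o(1)}$. Put $d=\sigma^\gamma$.

\medskip\noindent\emph{Step 1: choice of the lattice.}
The function $\lambda\mapsto\min_{\ell}\beta(\lambda(a-\ell z/2))$ is continuous on $[0,\infty)$ and vanishes at $0$. By the irrationality assumption, it is at least $n-1>d$ for large $\lambda$. Choose $\lambda$ at which it equals $d$, and a minimizing $\ell$. Put
\[
\alpha=\ell z/2,\qquad b=\lambda(a-\alpha),\qquad I=\{i:|b_i|>\sqrt2\},\qquad T=\{1,\ldots,n\}\setminus I.
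\]
Then $\beta(b)=d$, $|I|\le d$ and $\|b_T\|_2^2\le2d$. For every $\ell'$,
\[
\beta(\lambda(a-\ell'z/2))\le|I|+\half\lambda^2\|(a-\ell'z/2)_T\|_2^2,
\]
with equality at $\ell'=\ell$. So $\ell$ also minimizes the right side, and
\begin{equation}\label{orth}
\langle\alpha_T,b_T\rangle=0.
\end{equation}
Comparison with $\ell'=2\pi/\theta_1$ gives $\lambda\ge\sqrt d\,\sigma^{-o(1)}\to\infty$ and $\|(a-\alpha)_T\|_2\le\sigma^{o(1)}$. Since $\|z_T\|_2\sim\|z\|_2$, we get $|\ell-2\pi/\theta_1|\le\sigma^{o(1)-1}$. Hence
\[
\ell\to2\pi/\theta_0,\qquad\|a-\alpha\|_2\le\sigma^{o(1)},\qquad
\|\alpha_T\|_2\sim\sigma,\qquad\max_{i\in T}|\alpha_i|\le\sqrt2+o(1).
\]

Condition on the bits in $I$, which are independent under $\Q$. Until step 4, all probabilities and expectations are conditional. Write
\[
V=\sum_{i\in T}\alpha_iy_i,\qquad W=\sum_{i\in T}b_iy_i,\qquad t'=t-\sum_{i\in I}a_iy_i.
\]
The event $Y\ge t$ becomes $V+W/\lambda\ge t'$, and $V$ takes values in a coset $\Gamma$ of $\ell\Z$.

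\medskip\noindent\emph{Step 2: near independence.}
Let $(\E',R)$ stand for either $(\E,\frac23\theta_0)$ or $(\E_\Q,1)$, and put
\[
D(\theta,\phi)=\E'e^{i(\theta V+\phi W)}-\E e^{i\theta V}\,\E e^{i\phi W}.
\]
We claim that
\begin{equation}\label{D}
\int_{-R}^R|D(\theta,\phi)|\,d\theta=O(\sigma^{-1.8})\qquad\text{uniformly for }|\phi|\le1.
\end{equation}
For $|\theta|,|\phi|\le1$ we have $\|\theta\alpha_T+\phi b_T\|_2\le(1+o(1))\sigma$. So by lemma \ref{char}, replacing $\E_\Q$ by $\E$ costs only $O(e^{-c\sigma^2})$, and it suffices to treat $\E'=\E$. There are three ranges of $\theta$.
\begin{itemize}
\item If $1\le|\theta|\le R$, the distance from $\theta\alpha_T+\phi b_T$ to $\pi\Z^T$ is at least $\psi(\theta)-O(\sqrt d)\ge\sigma^\gamma/2$. Both terms of $D$ are at most $e^{-\sigma^{2\gamma}/8}$ in absolute value.
\item If $\sigma^{-1}\log\sigma\le|\theta|\le1$, the entries of this vector are at most $3<\pi$ in absolute value. By \eqref{orth}, both terms are at most $e^{-c\theta^2\sigma^2}$ in absolute value.
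\item If $|\theta|\le\sigma^{-1}\log\sigma$, the ratio of the two terms is $\prod_{i\in T}(1-\tan\theta\alpha_i\tan\phi b_i)$. By \eqref{orth}, its logarithm is $O(|\theta|d+|\theta|^3\sigma^2)$. This range contributes $O(d\sigma^{-2}\log^4\sigma)$.
\end{itemize}
This proves \eqref{D}.

Now let $g(x)=\int_{-R}^R\tilde g(\theta)e^{i\theta x}d\theta$ with $\tilde g=O(1)$. For $G\in\{1,K,H\}$, uniformly in $v$ and $w$,
\begin{equation}\label{factor}
\E'[g(V-v)G(W-w)]=\E g(V-v)\,\E G(W-w)+O(\sigma^{-3/2}).
\end{equation}
For $1$ and $K$ this is immediate from \eqref{D}. For $H$, write
\[
H(W-w)=H(-w)+\int_{-1}^1J(\phi)e^{-i\phi w}\,\frac{e^{i\phi W}-1}{\pi i\phi}\,d\phi.
\]
Use \eqref{D} for $|\phi|\ge\sigma^{-2}$, and $|D(\theta,\phi)-D(\theta,0)|\le2|\phi|\sqrt{2d}$ for smaller $\phi$.

Suppose in addition that $g(x)=O(1/(1+x^2))$ on $\ell\Z$. Then $g=O(g^*)$ there, where $g^*(x)=K(x)+K(x+\pi)$. Equation \eqref{factor} applies to $g^*$ too, and $\E g^*(V-v)=O(1/\sigma)$ by lemma \ref{anti}. Since $|\chi-\frac12(1+H)|\le K$, we obtain for $v\in\Gamma$
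\begin{equation}\label{factor2}
\E'[g(V-v)1_{W\ge w}]=\E g(V-v)\,\P(W\ge w)+O\big(\sigma^{-1}\E K(W-w)+\sigma^{-3/2}\big).
\end{equation}

\medskip\noindent\emph{Step 3: the majorant.}
Let $L=d^{1/4}$, and let $v_1<\dots<v_r$ be the points of $\Gamma$ within distance $2L$ of $t'$. Thus $r=O(L)$. Put $w_j=\lambda(t'-v_j)$. Let $\tau(W)$ be the least $v_j$ with $W\ge w_j$, or $v_r$ if there is none.

If $|W|\le\lambda L$, then $Y\ge t$ is equivalent to $V\ge\tau(W)$. The exception has probability $o(1/\sigma)$ under both $\Q$ and $\P$. This follows from Markov's inequality for a fixed high moment, since $\|b_T\|_2/\lambda\le\sigma^{o(1)}$. For any function $B$,
\[
B(V-\tau(W))=B(V-v_r)+\sum_{j<r}\big(B(V-v_j)-B(V-v_j-\ell)\big)1_{W\ge w_j}.
\]
Under $\Q$ take $B=B^+$. Apply lemma \ref{char} to the first term, and \eqref{factor2} with $g(x)=B^+(x)-B^+(x-\ell)$ to the others. Under $\P$ take $B=\chi$. Here \eqref{factor2} applies with $g(x)=\frac{\sin(\pi x/\ell)}{\pi x/\ell}$, which equals $\chi(x)-\chi(x-\ell)$ on $\ell\Z$; note that $\pi/\ell\to\theta_0/2<\frac23\theta_0$. With $W'$ an independent copy of $W$, we get
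\begin{equation}\label{final}
\Q(Y\ge t)-\P(Y\ge t)\le\E(B^+-\chi)(V-\tau(W'))
+O\Big(\frac1\sigma\sum_j\E K(W-w_j)\Big)+o(1/\sigma).
\end{equation}

The estimates of step 2 with $\phi=0$, and Fourier inversion as in \eqref{llt}, give $\P(V=v)=\ell\varphi_\sigma(v)+o(1/\sigma)$ uniformly for $v\in\Gamma$. We have $\tau=t+O(d)$ and $0\le B^+-\chi\le K$. Since $H$ is odd, Poisson summation gives
\[
\sum_{j\in\Z}(B^+-\chi)(j\ell)=\frac12\Big(\sum_{j\in\Z}K(j\ell)-1\Big)=\frac\pi\ell-\frac12.
\]
So the first term on the right of \eqref{final} is at most $\pi\varphi_\sigma(t)+o(1/\sigma)$.

\medskip\noindent\emph{Step 4: averaging over the bits in $I$.}
We have $W-w_j=\sum_{i=1}^nb_iy_i-\lambda(t-u_j)$, where $u_j=v_j+\sum_{i\in I}\alpha_iy_i$. The $u_j$ are distinct points of a coset of $\ell\Z$ which does not depend on the bits. They all lie within $3L$ of $t$ unless $|\sum_{i\in I}(a_i-\alpha_i)y_i|>L$, which has probability $o(1/L)$ by Chebyshev's inequality.

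Since $K\le1$ and $\beta(b)=d$, lemma \ref{anti} bounds the average of $\sum_j\E K(W-w_j)$ by $o(1)+O(L/\sqrt d)=o(1)$. Averaging \eqref{final} now proves \eqref{goal}.\qed

\end{document}
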